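\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\im}{\operatorname{Im}}

\title{On a class of discrete normal laws related to\\
the independence of the mean and the residuals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all samples of independent, not necessarily identically distributed
random vectors whose mean is independent of the unordered residuals. Up to
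i.i.d.\ Gaussian errors, such a sample consists of constants, or of one
two-valued variable and an arithmetic progression of constants, or of discrete
normal variables on the $n$ residue classes of a progression. No moments or
densities are assumed. The same list is obtained if each sample central moment
has constant regression on the mean. In particular, we describe all
independent $X,Y$ such that $X+Y$ and $|X-Y|$ are independent.
\end{abstract}

\section{Introduction}

Geary \cite{Geary} discovered that the normal law is the only population for
which the sample mean and the sample variance are independent. Lukacs
\cite{Lukacs} gave a proof which needs two moments, and Kawata and Sakamoto
\cite{KS} removed the moment condition. Laha and Lukacs \cite{LL} replaced
independence by a regression condition. Later authors replaced the variance by
other functions of the residuals, such as the range or Gini's mean difference;
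see \cite{KLR,Klebanov71,HuLin}. In these results the observations are
identically distributed. A second line of work, due to Kac \cite{Kac},
Bernstein \cite{Bernstein}, Darmois \cite{Darmois} and Skitovich
\cite{Skitovich}, allows each observation to have its own law. It yields
normality when the mean is independent of the vector of residuals, in which
each residual carries the label of its observation.

The usual statistics of dispersion and shape ignore these labels. What remains
of the two theorems when the laws may differ and the labels are erased? Kagan,
Laha and Rohatgi \cite{KaganLahaRohatgi} showed that normality is lost already
for two observations: $X+Y$ and $|X-Y|$ can be independent for independent
non-normal $X,Y$. This leaves the problem of describing the laws that do
occur. As far as we know, no description has been published for any sample
size.

The problem also belongs to the theory of linear forms with random
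coefficients, started by Linnik and Zinger \cite{LZ}, because a residual drawn
at random is such a form. Chistyakov and G\"otze \cite{CG} extended the
Darmois--Skitovich theorem to forms whose coefficients are independent of each
other. Klebanov \cite{Klebanov19} characterized the hyperbolic secant law by a
pair of forms with dependent coefficients and i.i.d.\ variables. In our problem
the coefficients are dependent and the variables have different laws.

In this paper we solve the problem for every sample size and in every
dimension. We turn the regressions of the central moments on the mean into one
identity for moment generating functions. This identity forces their complex
zeros to form a coset of a discrete group, and positivity then leaves three
families of laws. We also show that Geary's hypothesis alone makes any two
observations with the same law normal, whatever the laws of the others.

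The main non-normal laws on our list are known from other contexts. They are
the discrete normal laws of Kemp \cite{Kemp}, also called discrete Gaussians,
and their transforms are Jacobi theta functions, see \cite{AA}.

\section{Discrete normal laws}

\subsection{Moment generating functions}

Throughout, $n\ge2$ and $X_1,\dots,X_n$ are independent random vectors in
$\R^d$. We write
\[
S=X_1+\dots+X_n,\qquad \bar X=S/n,\qquad Y_j=X_j-\bar X ,
\]
and we use a bar for the average of any other $n$-tuple. The index $I$ is
uniform on $\{1,\dots,n\}$ and independent of all other variables. Normal laws
may be degenerate. The product $z\cdot w=\sum z_iw_i$ on $\C^d$ is bilinear.
When the expectations exist, we put
\[
M_j(z)=Ee^{z\cdot X_j},\qquad H(z)=\prod_{j=1}^nM_j(z)=Ee^{z\cdot S}.
\]

The first lemma uses an iteration of tail bounds of the kind introduced by
Linnik and Zinger, see \cite{Zinger,KLR}.

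\begin{lemma}\label{L:tail}
Suppose $d=1$ and $P(\max_j|Y_j|\le r\mid\bar X)\ge1/2$ almost surely for some
$r\ge0$. Then $Ee^{\varepsilon|X_j|}<\infty$ for some $\varepsilon>0$ and all
$j$.
\end{lemma}

\begin{proof}
Let $T(x)=P(S>x)$. Given $S>n(x+r)$, all $X_j$ exceed $x$ with probability at
least $1/2$. Hence $T(nx+nr)\le2\prod_jP(X_j>x)$. Choose $c\ge0$ such that
$P(S-X_j\ge-c)\ge1/2$ for all $j$. By independence,
\begin{equation}\label{tail1}
P(X_j>x)\le2T(x-c).
\end{equation}
With $b=n(c+r)$ we get $T(ny+b)\le2^{n+1}T(y)^n$. Since $n\ge2$, this gives
$8T(ny+b)\le(8T(y))^n$. Fix $y_0>0$ with $8T(y_0)<1$. Iteration yields
\[
T\bigl(n^k(y_0+b)\bigr)\le(8T(y_0))^{n^k},\qquad k\ge0.
\]
So $T$ decays exponentially, and by \eqref{tail1} so do the right tails of the
$X_j$. For the left tails, consider $-X_1,\dots,-X_n$.
\end{proof}

\begin{lemma}\label{L:entire}
Suppose $E(\sum_j|Y_j|^2\mid\bar X)\le c$ almost surely for a constant $c$.
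Then each $M_j$ is entire, and for some constant $C$,
\begin{equation}\label{growth}
|M_j(z)|\le\exp\bigl(C(1+|z|^2)\bigr),\qquad z\in\C^d .
\end{equation}
\end{lemma}

\begin{proof}
The hypothesis passes, with the same $c$, to the projections of the $X_j$ onto
any unit vector. It is therefore enough to prove that for $d=1$,
\begin{equation}\label{subg}
\log M_j(\theta)\le\theta EX_j+c\theta^2,\qquad\theta\ge0 .
\end{equation}
By Markov's inequality, Lemma \ref{L:tail} applies. Thus
$\theta_*=\sup\{\theta:Ee^{\theta S}<\infty\}$ is positive.

Whenever $Ee^{\theta S}<\infty$, let $P_\theta$ be the probability with density
proportional to $e^{\theta S}$. Under $P_\theta$ the $X_j$ are independent, and
their conditional law given $S$ is unchanged. So the hypothesis holds under
$P_\theta$, and for $0\le\theta<\theta_*$,
\[
\Bigl(1-\frac1n\Bigr)\sum_j\Var_\theta(X_j)=\sum_j\Var_\theta(Y_j)\le c .
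\]
Hence $(\log M_j)''\le2c$, which gives \eqref{subg} on $[0,\theta_*)$. If
$\theta_*$ were finite, Fatou's lemma would give $Ee^{\theta_*S}<\infty$. Lemma
\ref{L:tail} applied under $P_{\theta_*}$ would then contradict the definition
of $\theta_*$.
\end{proof}

We will use Hadamard's factorization theorem in the following form.

\begin{lemma}\label{L:Hadamard}
Let $M,\Theta$ be entire functions on $\C^d$ which satisfy the bound
\eqref{growth}, are positive on $\R^d$, and equal $1$ at the origin. Suppose
that they have the same zeros and that their gradients do not vanish at these
zeros. Then
\[
M(z)=\exp\bigl(\tfrac12z\cdot Az+b\cdot z\bigr)\Theta(z)
\]
for a real symmetric matrix $A$ and some $b\in\R^d$.
\end{lemma}

\begin{proof}
The quotient $M/\Theta$ is entire and has no zeros. So it equals $e^q$, where
$q$ is entire, real on $\R^d$, and $q(0)=0$. On each complex line through the
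origin, $M$ and $\Theta$ have order at most $2$ and the same zeros. By
Hadamard's theorem, $q$ is a polynomial of degree at most $2$ on this line.
Hence the homogeneous terms of $q$ of higher degree vanish.
\end{proof}

\subsection{Interlaced discrete normal laws}

We say that independent random vectors $U_1,\dots,U_n$ form a \emph{basic
system} if they are of one of the following types, where $\mu,v\in\R^d$ and
$v\ne0$.
\begin{enumerate}
\item[(a)] All $U_j$ are constant.
\item[(b)] $U_j=\mu+\xi_jv$, where $\xi_j=j$ for $1\le j\le n-1$, and $\xi_n$
takes the two values $0$ and $n$ with arbitrary positive probabilities.
\item[(c)] $U_j=\mu+\xi_jv$, where
\begin{equation}\label{DN}
P(\xi_j=k)=c_j\exp(-\alpha k^2+\gamma k),\qquad k\in j+n\Z .
\end{equation}
Here $\alpha>0$ and $\gamma\in\R$ do not depend on $j$, and $c_j$ is the
normalizing constant.
\end{enumerate}
In type (c), a single discrete normal law on $\Z$ is conditioned on each of
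the $n$ residue classes modulo $n$.

We record the zeros of the corresponding transforms. For $h,\omega>0$ and
$x_0,y\in\R$, let
\begin{equation}\label{theta}
\theta_y(\zeta)=\sum_{x\in y+\Z}
\exp\Bigl(-\tfrac12h\omega x^2+hx\bigl(\zeta-x_0-\tfrac12\omega\bigr)\Bigr).
\end{equation}
This entire function satisfies a bound of the form \eqref{growth}. Jacobi's
triple product \cite[Chapter 21]{WW} states that for $0<q<1$ and $w\ne0$,
\[
\sum_{l\in\Z}q^{l^2}w^l=\prod_{k\ge1}(1-q^{2k})(1+q^{2k-1}w)(1+q^{2k-1}/w).
\]
Take $q=e^{-h\omega/2}$ and $w=e^{h(\zeta-x_0-\omega/2-\omega y)}$. It follows
that the zeros of $\theta_y$ are simple and form the set
\begin{equation}\label{thetazeros}
x_0+\omega(y+\Z)+i\eta\bigl(\Z+\tfrac12\bigr),\qquad\eta=2\pi/h .
\end{equation}

\begin{proposition}\label{P:suff}
Let $X_j=U_j+G_j$, where $U_1,\dots,U_n$ is a basic system and
$G_1,\dots,G_n$ are i.i.d.\ centered normal vectors independent of it. Then
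$\bar X$ is independent of every symmetric Borel function of
$(Y_1,\dots,Y_n)$.
\end{proposition}

\begin{proof}
Suppose first that $G_j=0$. In type (a) there is nothing to prove. In type
(b), the set $\{\xi_1,\dots,\xi_n\}$ is $\{0,\dots,n-1\}$ or $\{1,\dots,n\}$,
so the unordered residuals are constant. In type (c), consider the bijection
\[
(k_1,\dots,k_n)\mapsto(k_n+1,\,k_1+1,\dots,k_{n-1}+1)
\]
of the set $\prod_j(j+n\Z)$. It permutes the residuals $k_j-\bar k$ and
increases the sum $s=\sum k_j$ by $n$. The probability of $(k_1,\dots,k_n)$ is
proportional to
\[
\exp\Bigl(-\alpha\sum_j(k_j-\bar k)^2\Bigr)\exp(-\alpha s^2/n+\gamma s).
\]
So the bijection carries the conditional law given the sum $s$ to the
conditional law given the sum $s+n$. All possible sums are congruent modulo
$n$. Hence the conditional law of the unordered residuals does not depend on
$s$.

In general, let $F$ be a bounded symmetric Borel function. The vector
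$(G_j-\bar G)_j$ is exchangeable, so $g(y)=EF((y_j+G_j-\bar G)_j)$ is symmetric
too. Since $\bar G$ is independent of $(G_j-\bar G)_j$, for every bounded Borel
$\varphi$ we have
\[
E\bigl[F(Y_1,\dots,Y_n)\varphi(\bar X)\bigr]
=E\bigl[g((U_j-\bar U)_j)\,\varphi(\bar U+\bar G)\bigr].
\]
By the first part of the proof, the right hand side equals
$EF(Y_1,\dots,Y_n)\,E\varphi(\bar X)$.
\end{proof}

\section{Residuals and discrete normal laws}

For comparison we first recall the two classical results, see \cite{KLR}.

\begin{theorem}\label{T:classical}
Let $d=1$. The variables $X_1,\dots,X_n$ are normal with a common variance in
each of the following cases:
\begin{enumerate}
\item[(i)] $\bar X$ is independent of the vector $(Y_1,\dots,Y_n)$;
\item[(ii)] the $X_j$ are identically distributed and $\bar X$ is independent
of $\sum_jY_j^2$.
\end{enumerate}
\end{theorem}

Our main result needs neither the labels nor a common law.

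\begin{theorem}\label{T:main}
For independent random vectors $X_1,\dots,X_n$ in $\R^d$, $n\ge2$, the
following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\bar X$ is independent of every symmetric Borel function of
$(Y_1,\dots,Y_n)$.
\item[(ii)] $\bar X$ is independent of the randomly chosen residual $Y_I$.
\item[(iii)] The $X_j$ have moments of all orders, and
$E(\sum_jp(Y_j)\mid\bar X)$ is constant for every polynomial $p$ on $\R^d$.
\item[(iv)] After renumbering, $(X_1,\dots,X_n)$ has the law of
$(U_1+G_1,\dots,U_n+G_n)$, where $U_1,\dots,U_n$ is a basic system and
$G_1,\dots,G_n$ are i.i.d.\ centered normal vectors independent of it.
\end{enumerate}
\end{theorem}

For $d=1$, condition (iii) says that each sample central moment has constant
regression on the sample mean. Section \ref{S:proof} contains the proof. Here
we draw some consequences, starting with the case studied in
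\cite{KaganLahaRohatgi}.

\begin{corollary}\label{C:two}
Let $X,Y$ be independent real random variables. Then $X+Y$ and $|X-Y|$ are
independent if and only if $(X,Y)$ has the law of $(U+G,V+G')$, where
$U,V,G,G'$ are independent, $G,G'$ are centered normal with the same variance,
and one of the following holds:
\begin{enumerate}
\item[(a)] $U$ and $V$ are constant;
\item[(b)] one of $U,V$ is constant, and the other takes two values which are
symmetric about this constant;
\item[(c)] after a common affine change of variable, $U$ and $V$ are supported
on the odd and on the even integers, with probabilities proportional to the
same function $\exp(-\alpha k^2+\gamma k)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $n=2$ the unordered residuals are $\pm|X-Y|/2$.
\end{proof}

\begin{corollary}\label{C:order}
Let $d=1$, and let $X_{(1)}\le\dots\le X_{(n)}$ be the order statistics. If
each difference $X_{(k)}-\bar X$ separately is independent of $\bar X$, then
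these differences are jointly independent of $\bar X$, and the laws are those
of Theorem \ref{T:main}(iv).
\end{corollary}

\begin{proof}
The pairs $(\bar X,Y_I)$ and $(\bar X,X_{(I)}-\bar X)$ have the same law, so
condition (ii) holds.
\end{proof}

Small additional assumptions restore normality.

\begin{corollary}\label{C:normal}
Suppose the conditions of Theorem \ref{T:main} hold. If two of the $X_j$ have
the same law, or if $n\ge3$ and all $X_j$ have the same mean, then all $X_j$
are normal with a common covariance matrix.
\end{corollary}

\begin{proof}
In types (b) and (c) the $U_j$ have disjoint supports. A normal characteristic
function has no zeros, so the $X_j$ have distinct laws. This proves the first
claim.

Let $n\ge3$. In type (b) we have $E\xi_1\ne E\xi_2$. In type (c), put
$\vartheta(y)=\sum_{k\in n\Z}e^{-\alpha(k-y)^2}$ and $y_0=\gamma/(2\alpha)$.
Then
\[
E\xi_j=y_0+\frac1{2\alpha}\,\frac{\vartheta'}{\vartheta}(y_0-j).
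\]
The function $\vartheta'/\vartheta$ has period $n$. Its derivative is an
elliptic function with periods $n$ and $\pi i/(\alpha n)$, and with one double
pole in each cell. So this derivative has at most two zeros in $[0,n)$. By
Rolle's theorem, $\vartheta'/\vartheta$ cannot take the same value at three
real points which are distinct modulo $n$. Hence the means $E\xi_j$ are not
all equal.
\end{proof}

The next result uses only the sample variance, and it contains Theorem
\ref{T:classical}(ii).

\begin{proposition}\label{P:Geary}
Let $d=1$, and suppose that $\bar X$ and $Q=\sum_jY_j^2$ are independent. If
$X_1$ and $X_2$ have the same law up to a shift, then they are normal.
\end{proposition}

\begin{proof}
Lemma \ref{L:tail} shows that $EQ<\infty$, so Lemma \ref{L:entire} applies. By
Lemma \ref{L:Hadamard} with $\Theta=1$, it is enough to show that $M_1$ has no
zeros. Suppose $M_1(a)=0$. Let $m_j\ge0$ be the order of vanishing of $M_j$ at
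$a$, and let $m=\sum m_j$. Then $m_1=m_2\ge1$.

Define monic polynomials $h_k(\lambda,\cdot)$ by
$\exp(sx-\lambda s^2)=\sum_kh_k(\lambda,x)s^k/k!$. For $\lambda>0$ they are
rescaled Hermite polynomials, so their zeros are simple. For fixed real $x$ and
$\lambda>0$, each derivative of $s\mapsto\exp(sx-\lambda s^2)$ is bounded on
$\R$. Taylor's formula with $s=\varepsilon X_j$ therefore gives
\[
E\exp(aX_j+\varepsilon xX_j-\lambda\varepsilon^2X_j^2)
=\varepsilon^{m_j}\frac{M_j^{(m_j)}(a)}{m_j!}\,h_{m_j}(\lambda,x)
+O(\varepsilon^{m_j+1})
\]
as $\varepsilon\downarrow0$. The same formula holds with $S,H,m$ in place of
$X_j,M_j,m_j$. Since $\sum X_j^2=Q+S^2/n$, the hypothesis gives
\[
\prod_jE\exp(aX_j+\varepsilon xX_j-\varepsilon^2X_j^2)
=Ee^{-\varepsilon^2Q}\;E\exp(aS+\varepsilon xS-\varepsilon^2S^2/n).
\]
Comparing the terms of order $\varepsilon^m$, we get
$\prod_jh_{m_j}(1,x)=h_m(1/n,x)$. The left hand side is divisible by
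$h_{m_1}(1,x)^2$, while the right hand side has simple zeros. This is a
contradiction.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Proposition \ref{P:suff} shows that (iv) implies (i). Condition (i) implies
(ii), because
$E(\varphi(Y_I)\mid X_1,\dots,X_n)=\frac1n\sum_j\varphi(Y_j)$ is a symmetric
function of the residuals. If (ii) holds, then
\begin{equation}\label{tight}
P\bigl(\max_j|Y_j|>r\mid\bar X\bigr)\le nP(|Y_I|>r),
\end{equation}
and the right hand side is at most $1/2$ for large $r$. Lemma \ref{L:tail},
applied to each coordinate, shows that all moments are finite. Then
$E(\sum_jp(Y_j)\mid\bar X)=nEp(Y_I)$, which is (iii).

From now on we assume (iii), and we prove (iv). By Lemma \ref{L:entire}, the
$M_j$ are entire and satisfy \eqref{growth}. In particular
$B(u)=Ee^{u\cdot Y_I}$ is entire. As in \cite{LL}, we multiply the regression
identities by $e^{\theta\cdot S}$ and take expectations. Using the polynomials
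$p(y)=(u\cdot y)^k/k!$ and summing over $k\ge0$, we obtain
\[
Ee^{u\cdot Y_I+\theta\cdot S}=B(u)H(\theta),\qquad u,\theta\in\C^d .
\]
For $\theta=t+u/n$ we have $u\cdot Y_k+\theta\cdot S=u\cdot X_k+t\cdot S$.
Therefore
\begin{equation}\label{main}
\frac1n\sum_{k=1}^nM_k(t+u)\prod_{j\ne k}M_j(t)=B(u)H(t+u/n),
\qquad t,u\in\C^d .
\end{equation}
Conversely, if entire moment generating functions satisfy \eqref{main} with
some function $B$, then the joint characteristic function of $Y_I$ and $S$
factors, so (ii) holds.

Let $\cZ_k$, $\cZ$ and $\cW$ be the zero sets of $M_k$, $H$ and $B$ in $\C^d$,
and let $P_k=\prod_{j\ne k}M_j$. If $a\in\cZ_k$, only one term on the left hand
side of \eqref{main} survives at $t=a$. Thus
\begin{equation}\label{atzero}
P_k(a)M_k(a+u)=nB(u)H(a+u/n),\qquad a\in\cZ_k,\ u\in\C^d .
\end{equation}
The symbol $\sqcup$ will denote a disjoint union.

\begin{lemma}\label{L:zeros}
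The sets $\cZ_k$ are pairwise disjoint, and $\nabla M_k\ne0$ on $\cZ_k$. If
$\cZ\ne\emptyset$, then there are a unit vector $e\in\R^d$ and sets
$Z_1,\dots,Z_n,W\subset\C$ such that $\cZ_k=\{z:e\cdot z\in Z_k\}$ and, with
$Z=\bigcup_kZ_k$,
\begin{equation}\label{dil}
Z_k-a=W\sqcup n(Z-a)\qquad\text{for all $k$ and all }a\in Z_k .
\end{equation}
\end{lemma}

\begin{proof}
Let $a\in\cZ_k$. The right hand side of \eqref{atzero} is not identically
zero, so $P_k(a)\ne0$. This proves disjointness.

Let $q$ be the nonzero homogeneous term of lowest degree in the Taylor series
of $u\mapsto M_k(a+u)$, and let $m$ be its degree. Since $B(0)=1$, the lowest
terms in \eqref{atzero} give $P_k(a)q=n^{1-m}P_k(a)q$. Hence $m=1$. So
$\nabla M_k\ne0$ on $\cZ_k$, and $\nabla H\ne0$ on $\cZ$. It follows that the
two factors on the right hand side of \eqref{atzero} have no common zero, that
is,
\begin{equation}\label{dil0}
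\cZ_k-a=\cW\sqcup n(\cZ-a).
\end{equation}

Choose a ball around the origin on which $B(u)$ and $P_k(a+u)$ do not vanish.
If $u$ is in this ball and $M_k(a+u)=0$, then $M_k(a+u/n)=0$ by
\eqref{atzero}. By iteration, $M_k(a+u/n^l)=0$ for all $l\ge0$, and so
$\nabla M_k(a)\cdot u=0$. Near $a$, the set $\cZ_k$ is a graph over its tangent
hyperplane at $a$, and we have just shown that it lies in this hyperplane.
Thus $M_k$ vanishes on an open part of the hyperplane, and hence on all of it.

Consequently each $\cZ_k$ is a union of complex affine hyperplanes. Two
hyperplanes in $\cZ$ which are not parallel would meet at a point where
$\nabla H=0$. So they are all parallel. As $\cZ$ is invariant under complex
conjugation, they are level sets of $z\mapsto e\cdot z$ for a real unit vector
$e$. Put $Z_k=\{\zeta:M_k(\zeta e)=0\}$ and $W=\{\zeta:B(\zeta e)=0\}$. Then
\eqref{dil} is the restriction of \eqref{dil0} to the line $\C e$.
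\end{proof}

The sets $Z_k$ are disjoint, have no finite accumulation points, and are
symmetric about the real axis. They contain no real point, because $M_k>0$ on
$\R^d$. These properties and \eqref{dil} determine them.

\begin{lemma}\label{L:lattice}
If $Z\ne\emptyset$, then there are $x_0\in\R$ and $\eta>0$ such that one of the
following holds.
\begin{enumerate}
\item[(1)] Exactly one of the sets $Z_k$ is nonempty, and it equals
$x_0+i\eta(\Z+\frac12)$.
\item[(2)] For some $\omega>0$ and $1\le m\le n$, the nonempty sets $Z_k$ are
\[
x_0+\omega(j/m+\Z)+i\eta\bigl(\Z+\tfrac12\bigr),\qquad j=1,\dots,m .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $a^*$ denotes the complex conjugate of $a$.

We first find a purely imaginary element of $W$. On a vertical line which
meets $Z$, choose the point $a\in Z$ with the least positive imaginary part.
Say $a\in Z_k$, and let $g_0=a^*-a\in Z_k-a$. The point $a+g_0/n$ is on the
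same vertical line, and its imaginary part $(1-2/n)\im a$ lies in $[0,\im a)$.
So this point is not in $Z$. By \eqref{dil}, $g_0\in W$.

Next we show that each $g\in W$ is a period of each $Z_k$. From \eqref{dil} we
know that $Z_k+g\subset Z_k$. Let $D_k=Z_k\setminus(Z_k+g)$ and
$D=Z\setminus(Z+g)$, and suppose that $D_k\ne\emptyset$. For any $a\in Z_k$,
relation \eqref{dil} at the points $a+g$ and $a$ reads
\[
Z_k-a-g=W\sqcup n(Z-a-g),\qquad Z_k-a=W\sqcup n(Z-a).
\]
Removing the second set from the first, we get $D_k-a-g=n(D-a-g)$, that is,
\[
D_k=nD-(n-1)(a+g).
\]
This holds for every $a\in Z_k$, so it also holds with $a+g$ in place of $a$.
Hence $D_k=D_k+(n-1)g\subset Z_k+g$, contrary to the definition of $D_k$. Thus
$W$ is contained in the discrete group
\[
\Gamma=\{g\in\C:Z_k+g=Z_k\text{ for all }k\}.
\]

We claim that $Z_k-a=\Gamma$ for $a\in Z_k$. Clearly $\Gamma\subset Z_k-a$.
Suppose that $x\in Z_k-a$ is not in $\Gamma$. Then $x$ and $x+g_0$ belong to
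$Z_k-a$ but not to $W$, so both belong to $n(Z-a)$. With $b=a+x/n$, this says
that $b\in Z$ and $g_0\in n(Z-b)$. But $g_0\in W$, and the union in
\eqref{dil} at the point $b$ is disjoint. This contradiction proves the claim.

Now \eqref{dil} gives $n(Z-a)=\Gamma\setminus W$ for every $a\in Z$. So the set
$\Gamma'=Z-a$ does not depend on $a\in Z$, and therefore it is a group. We have
$n\Gamma'\subset\Gamma\subset\Gamma'$, and the index $m$ of $\Gamma$ in
$\Gamma'$ is the number of nonempty sets $Z_k$.

Since $g_0\in\Gamma$, we can write $\Gamma\cap i\R=i\eta\Z$ with $\eta>0$. For
$a\in Z_k$ we have $a-a^*\in\Gamma$, so $\im a\in\frac12\eta\Z$. If $\im a$
were in $\eta\Z$, then $Z_k$ would contain the real point $a-i\im a$. Hence
$\im a\in\eta(\Z+\frac12)$ for all $a\in Z$, and
\[
\Gamma=(\Gamma\cap\R)+i\eta\Z,\qquad\Gamma'=(\Gamma'\cap\R)+i\eta\Z .
\]
If $\Gamma\cap\R=\{0\}$, then $n\Gamma'\subset\Gamma$ forces $\Gamma'=\Gamma$,
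which is case (1). Otherwise $\Gamma\cap\R=\omega\Z$ and
$\Gamma'\cap\R=(\omega/m)\Z$, which is case (2).
\end{proof}

We now choose independent vectors $V_j$ whose moment generating functions
$\Theta_j$ have the same zeros as the $M_j$. If $\cZ_j=\emptyset$, we take
$V_j=0$. If $Z\ne\emptyset$, we put $h=2\pi/\eta$ and proceed as follows.
\begin{itemize}
\item In case (1), renumber so that $Z_n\ne\emptyset$. Let $\Theta_n(z)$ be
proportional to $1+e^{h(e\cdot z-x_0)}$. Then $V_n$ takes the two values $0$
and $he$.
\item In case (2), renumber so that $Z_1,\dots,Z_m$ are the sets listed there,
in that order. For $j\le m$, let $\Theta_j(z)$ be proportional to
$\theta_{j/m}(e\cdot z)$, see \eqref{theta} and \eqref{thetazeros}. Then $V_j$
has a discrete normal law on $(j/m+\Z)he$.
\end{itemize}
By Lemma \ref{L:Hadamard},
\begin{equation}\label{fact}
M_j(z)=\exp\bigl(\tfrac12z\cdot A_jz+b_j\cdot z\bigr)\Theta_j(z)
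\end{equation}
with real symmetric matrices $A_j$ and $b_j\in\R^d$.

\begin{lemma}\label{L:cov}
The matrices $A_j$ are all equal, and they are positive semidefinite.
\end{lemma}

\begin{proof}
Let $\cT=\{\tau\in\R^d:e\cdot\tau\in\eta\Z\}$, or $\cT=\R^d$ if
$\cZ=\emptyset$. Every vector in $\R^d$ has a nonzero scalar multiple in
$\cT$. For $\tau\in\cT$, the variable $e^{i\tau\cdot V_j}$ is constant. So
$|\Theta_j(i\tau)|=1$ and $\Theta_j(z+i\tau)=\Theta_j(i\tau)\Theta_j(z)$. By
\eqref{fact},
\[
M_j(i\tau+u)=M_j(i\tau)\,e^{iu\cdot A_j\tau}M_j(u),\qquad M_j(i\tau)\ne0 .
\]
Let $u\in\R^d$. Using \eqref{main} at $t=i\tau$ and then at $t=0$, we get
\[
\sum_ke^{iu\cdot A_k\tau}M_k(u)=e^{iu\cdot\bar A\tau}\,nB(u)H(u/n)
=e^{iu\cdot\bar A\tau}\sum_kM_k(u),
\]
where $\bar A=\frac1n\sum A_j$. All $M_k(u)$ are positive, so
$e^{iu\cdot(A_k-\bar A)\tau}=1$ for every $k$ and every real $u$. Thus
$A_k\tau=\bar A\tau$ on $\cT$, and $A_k=\bar A$. Finally,
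$\exp(-\frac12\tau\cdot\bar A\tau)=|M_1(i\tau)|\le1$ on $\cT$, so $\bar A$ is
positive semidefinite.
\end{proof}

Write $A$ for the common matrix, and let $U_j=b_j+V_j$. By \eqref{fact}, $X_j$
has the law of $U_j+G_j$, where $G_j$ is centered normal with covariance $A$
and independent of $U_j$. Substituting \eqref{fact} into \eqref{main}, we see
that the moment generating functions of the $U_j$ satisfy \eqref{main} with
$B(u)$ replaced by $B(u)\exp(-\frac{n-1}{2n}u\cdot Au)$. So we may assume that
$A=0$ and $X_j=U_j$, and we know that (ii) holds. It remains to check that the
$U_j$ form a basic system.

If $\cZ=\emptyset$, they are constants, which is type (a).

In case (1), $U_j=b_j$ for $j<n$, and $U_n$ is $b_n$ or $b_n+he$. The mean
$\bar U$ determines the sample. By (ii), both samples have the same residuals,
counted with multiplicity. So the list $b_1,\dots,b_{n-1},b_n+he$ is a
rearrangement of the list $b_1+v,\dots,b_n+v$, where $v=he/n$. This means that
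\[
e^{u\cdot b_n}\bigl(e^{nu\cdot v}-1\bigr)
=\bigl(e^{u\cdot v}-1\bigr)\sum_{j=1}^ne^{u\cdot b_j},\qquad u\in\R^d .
\]
After division by $e^{u\cdot v}-1$, we find that $b_1,\dots,b_{n-1}$ are the
points $b_n+v,\dots,b_n+(n-1)v$ in some order. This is type (b).

In case (2), the mean $\bar U$ is unbounded. If $m<n$, then $U_n$ is constant,
so the residual $U_n-\bar U$ is an unbounded function of $\bar U$. This
contradicts \eqref{tight}. Hence $m=n$. By \eqref{theta}, the vectors
$V_1,\dots,V_n$ then form a basic system of type (c), with
\[
\mu=0,\qquad v=\frac{he}n,\qquad\alpha=\frac{h\omega}{2n^2},\qquad
\gamma=-\frac hn\Bigl(x_0+\frac\omega2\Bigr).
\]
By Proposition \ref{P:suff} they satisfy (ii). So the $\Theta_j$ satisfy
\eqref{main} and \eqref{atzero}, with some function $B_0$ in place of $B$. Fix
$k$ and $a\in\cZ_k$. Comparing \eqref{atzero} for the functions $\Theta_j$ with
\eqref{atzero} for the functions $M_j(z)=e^{b_j\cdot z}\Theta_j(z)$, we obtain
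\[
e^{b_k\cdot u}B_0(u)=e^{\bar b\cdot u}B(u),\qquad\bar b=\frac1n\sum_jb_j .
\]
The right hand side does not depend on $k$, so all $b_k$ are equal. Thus the
$U_j$ form a basic system of type (c), and the proof is complete. \qed

\section{Remarks}

\begin{remark}
Take type (c) and a nondegenerate normal error. Then each $X_j$ has a positive
real analytic density, none of the $X_j$ is normal, and $\bar X$ is independent
of the sample variance, the range, and all other symmetric functions of the
residuals. So for every $n\ge2$, Geary's theorem fails without the assumption
of a common law. We make no claim of novelty for the examples with $n=2$; see
\cite{KaganLahaRohatgi}.
\end{remark}

\begin{remark}
For $n=2$ and $d=1$, equation \eqref{main} can be written as
\[
2B(x-y)H\Bigl(\frac{x+y}2\Bigr)=M_1(x)M_2(y)+M_2(x)M_1(y).
\]
Equations of this form were solved by Rochberg and Rubel \cite{RR} and by Bonk
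\cite{Bonk} in connection with the addition theorem for the Weierstrass sigma
function. Their results give another route from \eqref{main} to Corollary
\ref{C:two}. The argument of Section \ref{S:proof} does not use them.
\end{remark}

\begin{remark}
For $d=1$, the central moments of orders $2,\dots,n$ determine the unordered
residuals. So Theorem \ref{T:main} also describes the samples whose mean is
independent of these $n-1$ statistics taken jointly. For $n=3$ they are the
second and the third central moment.
\end{remark}

\begin{remark}
For $n\ge3$, the independence of $\bar X$ and the sample variance alone is a
weaker condition than (i), and we do not classify its solutions. For an
example, let $U_n=\pm1$ with arbitrary positive probabilities, and let the
other $U_j$ be any real constants with sum zero. Then $\sum(U_j-\bar U)^2$ is
constant. After adding i.i.d.\ normal errors, the sample variance is still
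independent of the mean, because a noncentral chi-square law depends on the
shift only through its length. If two of the constants coincide, this sample
is not on the list of Theorem \ref{T:main}. The example also shows that in
Proposition \ref{P:Geary} the remaining variables need not be normal. We do not
know whether these samples and those of Theorem \ref{T:main} exhaust the
solutions.
\end{remark}

\end{document}
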